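# AN ELECTROMAGNETIC WORMHOLE WITH TWO FLAT ENDS: CHARGED BOLTS IN A MAGNETIC THROAT

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that euclidean gravity coupled to one real Maxwell field, with no other matter and no cosmological constant, has smooth complete solutions with two asymptotically flat ends $S^1\times R^3$. The ends are joined by a magnetic throat, which is held open by two small Reissner–Nordström bolts of negative mass. Solutions also exist with two asymptotically locally flat ends of any NUT number.

## 1. Introduction.

A euclidean wormhole (WH) is a regular solution of the gravitational equations, of positive signature, in which two asymptotic regions belong to one connected manifold. The splitting theorem [1] forbids two asymptotically flat regions in vacuum, so matter is needed. Giddings and Strominger [2] used an axion, and Hosoya and Ogura [3] a Yang–Mills field. Marolf and Santos [4] obtained anti-de Sitter examples from three Maxwell fields with boundary sources.

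Cavaglià, de Alfaro and de Felice [5] proposed that a single electromagnetic (EM) field can join two regions $S^1\times R^3$. Their solution is the massless euclidean Reissner–Nordström (RN) metric
$$ds^2=dt^2+\frac{c^2t^2}{c^2+t^2}\,d\chi^2+(c^2+t^2)\,d\Omega^2 .\tag{1.1}$$
As they observe, the circle collapses at $t=0$ in a bolt [6]. Consequently $t\ge0$ is already a complete manifold, $R^2\times S^2$, and it has only one end.

Many Einstein–Maxwell instantons have been found since. The asymptotically flat ones of Araneda and Dunajski [7] and of Biquard and Gauduchon [8] have one end. Kunduri [9] points out that the splitting theorem does not apply in this theory, and he discusses solutions with two ends. These ends are not flat: they approach $H^2\times S^2$. Di Ubaldo, Iliesiu and Maskalaniec [10] do join two flat regions, but by constrained configurations, which do not solve the source-free equations at the throat.

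In this paper we construct regular solutions with two flat ends. To our knowledge they are the first in this theory.

**Result.** *Fix $0<\alpha<\pi/2$. For every sufficiently small $\kappa>0$ there is a smooth, complete, simply connected riemannian four-manifold $(M,g)$, with a real two-form $F$, which solves the Einstein–Maxwell equations (2.1) and has exactly two ends. An isometry exchanges the ends. On each of them $g$ approaches the flat metric of $S^1\times R^3$ as the inverse of the distance, and $F$ decays as its inverse square. As $\kappa\to0$, the mass, the magnetic charge and the length of the circle at infinity satisfy*
$$\mathcal M\to1,\qquad Q\to1,\qquad \ell\to\frac{8\pi\sin^4(\alpha/2)}{\cos\alpha}.\tag{1.2}$$
*The manifold contains two bolts, each of area $16\pi\kappa^2\sin^4(\alpha/2)\,(1+o(1))$.*

Rescaling gives any charge, and the limit of $\ell/Q$ takes every positive value.

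Several ingredients are borrowed. Maldacena, Milekhin and Popov [11] supported a lorentzian magnetic throat by Casimir energy, and García-García and Godet [12] supported a euclidean one in two dimensions by imaginary sources. That euclidean RN metrics can be regular with negative mass is known [13,14]. We use the reduction of Ernst and Kinnersley [15,16], the description of WHs by timelike geodesics of a sigma model [17], and two-sheeted Weyl coordinates [18]. Li and Sun [19] have constructed one-ended vacuum instantons from singular harmonic maps. The new step is to let RN bolts supply the negative energy, and to solve the resulting equations exactly.

Section 2 sets up the reduced equations and section 3 solves them. In sections 4 and 5 we reconstruct the four-dimensional fields and prove their regularity. Section 6 treats ends with NUT charge. Derivations and estimates are given in the appendices.

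## 2. The euclidean equations.

The field equations are
$$R_{\mu\nu}=2F_{\mu\lambda}F_\nu{}^\lambda-\tfrac12 g_{\mu\nu}F_{\lambda\sigma}F^{\lambda\sigma},\qquad dF=0,\qquad d\star F=0.\tag{2.1}$$
We take fields independent of a coordinate $\tau$:
$$g=f(d\tau+\omega)^2+f^{-1}h,\qquad F=dA\wedge(d\tau+\omega)+f^{-1}*dB .\tag{2.2}$$
Here $h$ is a three-metric, to which $*$, $\nabla$ and $\Delta$ refer. Put $\Phi_\pm=A\pm B$ and $\sigma=f^2*d\omega$. Then (2.1) is equivalent (appendix A) to the local existence of a potential $\chi$ with $\sigma=d\chi-\Phi_-d\Phi_++\Phi_+d\Phi_-$, together with
$$\Delta\ln f=\frac{|\sigma|^2}{f^2}-\frac2f\nabla\Phi_+\!\cdot\!\nabla\Phi_-,\qquad f\Delta\Phi_\pm=(\nabla f\pm\sigma)\cdot\nabla\Phi_\pm,\qquad \nabla\cdot\frac{\sigma}{f^2}=0,\tag{2.3}$$
$$\mathrm{Ric}(h)=\frac{df^2-\sigma^2}{2f^2}+\frac2f\,d\Phi_+d\Phi_- .\tag{2.4}$$
Products of one-forms are symmetric.

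Give $R^3$ a scalar product $\langle\,,\rangle$ of signature $(+,-,-)$, with orthonormal basis $e_0,e_1,e_2$. A *frame* is a basis $(p,m,n)$ whose only non-zero products are $\langle p,n\rangle=1$ and $\langle m,m\rangle=-1$. In a frame define
$$E_\pm=f+\Phi_+\Phi_-\pm\chi,\qquad v_\pm=p+\Phi_\pm m+\tfrac12E_\pm n,\qquad P=\frac{v_+\langle v_-,\,\cdot\,\rangle}{\langle v_+,v_-\rangle}.\tag{2.5}$$
Then $P$ is a projector of rank one, and (2.3), (2.4) become
$$\nabla\cdot[P,\nabla P]=0,\qquad \mathrm{Ric}(h)=-\mathrm{tr}\,dP\,dP .\tag{2.6}$$
The first equation says that $P$ is a harmonic map. Neither equation involves the frame. Thus a solution of (2.6) gives a solution of (2.1) in any frame for which $\langle n,Pn\rangle>0$, with
$$f^{-1}=\langle n,Pn\rangle,\qquad d\omega=*\langle n,[P,dP]\,n\rangle.\tag{2.7}$$

**The throat.** On $N=R\times S^2$ let
$$h_0=dx^2+(1+x^2)(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad s=\arctan x .$$
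The function $s$ is harmonic and $\mathrm{Ric}(h_0)=-2\,ds^2$. Define $\Gamma e_0=e_1$, $\Gamma e_1=-e_0$, $\Gamma e_2=0$. Then $v_\pm=e^{\pm s\Gamma}e_0$ defines a map $P_0$ which solves (2.6) with $h=h_0$.

Choose $n=n_0=e_0+e_2$. We have $\langle n_0,v_\pm\rangle=\cos s$, and the fields are
$$g=(1+x^2)\,d\tau^2+\frac{dx^2}{1+x^2}+d\Omega^2,\qquad F=\sin\theta\,d\theta\wedge d\varphi .\tag{2.8}$$
The ends are not flat, because $\cos s$ tends to zero there and $f$ diverges. Our aim is to deform $P_0$ so that $\langle n,v_\pm\rangle$ is bounded away from zero.

**Axial symmetry.** We shall take $P$ independent of $\varphi$, and
$$h=e^{2\gamma}\left[dx^2+(1+x^2)\,d\theta^2\right]+\rho^2d\varphi^2,\qquad \rho=\sqrt{1+x^2}\,\sin\theta .\tag{2.9}$$
The function $\gamma$ drops out of the first equation (2.6), which can therefore be solved on $(N,h_0)$. The second equation then gives $\gamma$ by quadrature.

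Put $x=\sinh t$ and $\zeta=t+i\theta$, so that the Weyl coordinates are $z+i\rho=\sinh\zeta$. They cover the half plane twice, with a branch point at the ring $o=\{x=0,\ \theta=\pi/2\}$. Suppose that $P$ is even under $\theta\to\pi-\theta$. We show in appendix A that $\gamma$ is smooth at the ring provided
$$\mathrm{tr}\,(\partial_xP)^2=2\quad\text{at }o .\tag{2.10}$$

**The bolts.** Define $R\ge0$ and $0\le\Theta\le\pi$ by $z+i\rho=\kappa\cosh(R+i\Theta)$, and set
$$r=\kappa\cosh R,\qquad q=\tanh^2(R/2)=\frac{r-\kappa}{r+\kappa},\qquad u=-\tfrac12\ln q .\tag{2.11}$$
On $N$ the set $R=0$ consists of two *rods*, $|x|\le\kappa$ with $\theta=0$ or $\pi$. Off the rods $u$ is harmonic. As $\kappa\to0$,
$$u/\kappa\to1/r_0,\qquad r_0=(x^2+\sin^2\theta)^{1/2}.$$

Let $e_\alpha=\sin\alpha\,e_1+\cos\alpha\,e_2$, and introduce the auxiliary frame
$$\hat p=\tfrac12(e_0+e_\alpha),\qquad \hat m=\cos\alpha\,e_1-\sin\alpha\,e_2,\qquad \hat n=e_0-e_\alpha .$$
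The potentials $\hat f=q$, $\hat\Phi_\pm=\hat\chi=0$ in this frame solve (2.6) with the three-metric
$$h_S=\kappa^2\sinh^2R\,(dR^2+d\Theta^2+\sin^2\Theta\,d\varphi^2).$$
This is the Schwarzschild solution. Read with $n=n_0$, the same map $P_S$ gives
$$f=1+\frac{2\kappa\cos\alpha}{\varrho}-\frac{\kappa^2\sin^2\alpha}{\varrho^2},\qquad \varrho=r-\kappa\cos\alpha .\tag{2.12}$$
This is the RN instanton with real electric charge $\kappa\sin\alpha$ and mass $-\kappa\cos\alpha$. For $\alpha=\pi/2$ it is (1.1).

## 3. The wormhole solution.

Let $\tilde s$ be $s$ times a fixed smooth function of $r/\kappa$ which is $0$ for $r\le2\kappa$ and $1$ for $r\ge3\kappa$. We combine the throat and the bolts in the Ansatz
$$v_\pm=e^{\pm\tilde s\Gamma}\left(\hat p+\hat\Phi_\pm\hat m+\tfrac12\hat E_\pm\hat n\right),\qquad \hat f=qe^a,\quad\hat\Phi_\pm=qb_\pm,\quad\hat\chi=q^2\psi .\tag{3.1}$$
Since $\Gamma$ is self-adjoint, $\langle v_+,v_-\rangle=\hat f$.

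The unknown is $\xi=(a,b_+,b_-,\psi)$. We require it to be independent of $\varphi$ and even under $\theta\to\pi-\theta$. Under $x\to-x$ we require $a$ to be even, $\psi$ to be odd, and $b_\pm$ to be exchanged. Thus $v_-(x)=v_+(-x)$.

Such a $\xi$ is equivalent to the function
$$V=V_1e_1+V_2e_2=-\tfrac12(a+\psi)\,e_\alpha+b_+\hat m ,$$
which has no parity restriction in $x$. To first order in $u$ and $\xi$, $v_+$ is proportional to $e^{\tilde s\Gamma}(e_0+U)$, where $U=V+ue_\alpha$. The linearization of the harmonic map equation about $P_0$ is (appendix A)
$$\Delta U+|\nabla s|^2KU=0,\qquad (KU)_1(x)=2U_1(x)+2U_1(-x),\quad (KU)_2=U_2 .\tag{3.2}$$

Near a rod, we call a function *smooth* if it is a smooth function of $R^2$ and $\cos\Theta$. Appendix B proves the following statement.

**Existence.** *For small $\kappa$ there is a smooth $\xi$, with the above symmetries, such that (3.1) is a harmonic map off the rods and satisfies (2.10). There are constants $c_1,c_2=O(\kappa)$ such that, uniformly on $N$,*
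$$V=c_1s\,e_1+c_2e_2+O(\kappa r^{-1/2}).\tag{3.3}$$
*Every sequence $\kappa\to0$ has a subsequence along which $(V,c_1,c_2)/\kappa$ converges, the convergence of $V/\kappa$ being in $C^2_{loc}$ on $\{r_0>0\}$. The limit satisfies, as a distribution on $N$,*
$$\Delta V+|\nabla s|^2K(V+e_\alpha/r_0)=0,\qquad \partial_xV_1(o)=0 .\tag{3.4}$$

We need $c_1$ and $c_2$ to first order. We also need the conserved flux
$$J=\oint_{x=1}*[P,dP],$$
whose value for $P_0$ is $-4\pi\Gamma$.

Consider a limit (3.4), using the same letters for the rescaled quantities. The part of $V_1$ that is odd in $x$ is harmonic, so by (3.3) and the maximum principle it equals $c_1s$. The condition at $o$ gives $c_1=0$.

The average of $1/r_0$ over a sphere of constant $x$ is $\pi/2-|s|$. Hence the average $\bar U$ of $V+e_\alpha/r_0$ obeys
$$\frac{d^2\bar U}{ds^2}+K\bar U=-2e_\alpha\,\delta(s),\qquad \bar U(\pm\pi/2)=c_2e_2 .$$
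The solutions are
$$\bar U_1=-\tfrac12\sin\alpha\,|\sin2s|,\qquad \bar U_2=-\cos\alpha\,|\sin s|+C\cos s,\tag{3.5}$$
with $C$ a constant. In particular $c_2=-\cos\alpha$.

The first-order change of $J$ depends only on $\bar U$. For $x>0$, the perturbation (3.5) is $\delta P=[\Lambda,P_0]$, where in the basis $e_0,e_1,e_2$
$$\Lambda=\begin{pmatrix}\frac12\sin\alpha&0&C\\0&-\frac12\sin\alpha&-\cos\alpha\\C&-\cos\alpha&0\end{pmatrix}.$$
Therefore $\delta J=-4\pi[\Lambda,\Gamma]$. This matrix is symmetric and its $00$ and $22$ entries vanish, so $\langle n_0,\delta J\,n_0\rangle=0$.

These conclusions do not depend on the subsequence. Returning to the unscaled quantities,
$$c_1=o(\kappa),\qquad c_2=-\kappa\cos\alpha+o(\kappa),\qquad J=-4\pi\Gamma+O(\kappa),\qquad \langle n_0,Jn_0\rangle=o(\kappa).\tag{3.6}$$

## 4. The choice of frame.

Take
$$n=e_0+\sin\epsilon\,e_1+\cos\epsilon\,e_2,\qquad |\epsilon|\le\epsilon_0\kappa,$$
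with a fixed $\epsilon_0<\cos\alpha$. Put $\lambda_\pm=\langle n,v_\pm\rangle$, so that $f=\hat f/(\lambda_+\lambda_-)$. We show that $\lambda_+$ is positive everywhere. The same then holds for $\lambda_-$ by reflection.

For $r\ge1$, equations (3.3) and (3.6) give
$$\lambda_+=\cos s+\kappa\cos\alpha-\epsilon\sin s+O(\kappa r^{-1/2})+o(\kappa).\tag{4.1}$$
For a sufficiently large fixed $r_1$, and small $\kappa$, this is positive on $r\ge r_1$. Its limits at $x=\pm\infty$ are $\kappa\cos\alpha\mp\epsilon+o(\kappa)$, which are also positive.

On $r\le r_1$ we have $\xi=O(\kappa^{1/2})$, and so
$$\lambda_+=\tfrac12(1+q)\cos\tilde s-\tfrac12(1-q)(\cos\alpha+\sin\alpha\sin\tilde s)+o(1).$$
Where $r\le\kappa^{1/2}$, we have $\tilde s=o(1)$, and this is at least $\frac12(1-\cos\alpha)+o(1)$. Where $\kappa^{1/2}\le r\le r_1$, we have $q=1+o(1)$, and it equals $\cos s+o(1)$. Positivity follows.

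Thus $f$ is positive off the rods, and at both ends it tends to the finite value
$$f_\infty=\frac{1+o(1)}{\kappa^2\cos^2\alpha-\epsilon^2}.\tag{4.2}$$

It remains to remove the NUT charge. Since $\langle n,\Gamma n\rangle=-2\sin\epsilon$, equations (2.7) and (3.6) give
$$\oint_{x=1}d\omega=\langle n,Jn\rangle=8\pi\epsilon+o(\kappa),\tag{4.3}$$
uniformly in $\epsilon$. The left side is continuous in $\epsilon$, so it vanishes for some $\epsilon=o(\kappa)$. We fix this value. We complete the frame by taking $p=\hat p/\lambda_0$, where
$$\lambda_0=\langle n,\hat p\rangle=\sin^2\frac{\alpha-\epsilon}2 .$$

## 5. Regularity and asymptotic behaviour.

**The axis.** The $(x,\theta)$ strip with the rods removed is simply connected. Hence $\gamma$ exists globally, and so does $\omega=\omega_\varphi d\varphi$. Both $\gamma$ and $\omega_\varphi$ are constant on each of the four half axes $|x|>\kappa$, $\theta=0,\pi$.

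The equation (A.3) for $\gamma$ is invariant under both reflections. Its four constants are therefore equal, and we set them to zero.

Under $x\to-x$ the form $\sigma$ is odd and the orientation is reversed, so $\omega_\varphi$ is even. The vanishing of (4.3) makes its northern and southern values equal, and we set them to zero too. Then $h$ and $\omega$ are smooth across the axis.

**The bolts.** Near a rod $\tilde s=0$, and $\lambda_\pm-\lambda_0$ is $q$ times a smooth function. The potentials in the frame $(p,m,n)$ are
$$f=\frac{\hat f}{\lambda_+\lambda_-},\qquad \Phi_\pm=-\frac{\langle m,v_\pm\rangle}{\lambda_\pm},\qquad E_\pm=\frac{\hat E_\pm}{\lambda_0\lambda_\pm}.$$
Now $\langle m,\hat p\rangle=0$, and $\hat E_\pm-qe^a$ is $q^2$ times a smooth function. So these potentials again have the form
$$f=qe^{a'},\qquad\Phi_\pm=qb'_\pm,\qquad\chi=q^2\psi',$$
with $a',b'_\pm,\psi'$ smooth. At $R=0$ we have $e^{a'}=e^a/\lambda_0^2$. Moreover $\sigma=q^2Z'$, where
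$$Z'=d\psi'+2\psi'\,d\ln q-b'_-db'_++b'_+db'_- .$$

Write the metric as
$$g=qe^{a'}(d\tau+\omega)^2+4\kappa^2\cosh^4(R/2)\,e^{-a'}\left[e^{2\gamma'}(dR^2+d\Theta^2)+\sin^2\Theta\,d\varphi^2\right].\tag{5.1}$$
Regularity of the axis means that $\gamma'=0$ at $\Theta=0,\pi$. By appendix A, $\gamma'$ is smooth and $\gamma'-a'$ is constant on $R=0$.

From $d\omega=e^{-2a'}*Z'$ we get
$$\partial_\Theta\omega_\varphi=\pm\kappa\sin\Theta\,e^{-2a'}\sinh R\;Z'_R .$$
Here $\sinh R\,Z'_R$ is smooth, and $\omega_\varphi$ vanishes at $\Theta=0,\pi$. Hence $\omega_\varphi$ is $\sin^2\Theta$ times a smooth function.

It follows that (5.1) extends smoothly to $D^2\times S^2$, with $(R,\tau)$ as polar coordinates on the disc, when $\tau$ has period
$$\beta=8\pi\kappa\,e^{\gamma'-a'}\big|_{R=0}=8\pi\kappa\sin^4(\alpha/2)\,(1+o(1)).\tag{5.2}$$
The last expression is obtained by evaluating at $\Theta=0$. By symmetry the two rods require the same period. Each bolt has area $2\kappa\beta$.

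The EM field extends as well. The form $q\,d\tau$ is smooth on the disc, hence so is $A\,d\tau$. Writing $B=qb$, we also have
$$f^{-1}*dB=\pm\kappa e^{-a'}\sin\Theta\left[(2b+\sinh R\,\partial_Rb)\,d\Theta-\sinh R\,\partial_\Theta b\,dR\right]\wedge d\varphi ,$$
which is smooth. The equations (2.1) hold on the bolts by continuity.

The manifold $M$ is thus $S^1\times N$ with two copies of $S^1\times B^3$ replaced by $D^2\times S^2$. It has two ends. It is simply connected, because the $\tau$ circle now bounds a disc.

**The ends.** Fix $\kappa$. By the estimates of appendix B, the potentials approach constants as $O(|x|^{-1/2})$, with corresponding decay of two derivatives. By (2.3) their Laplacians are $O(|x|^{-3})$.

Comparison with $|x|^{-3/4}$, and then with $|x|^{-1}-|x|^{-3/2}$, improves the rate to $O(|x|^{-1})$. Schauder estimates give the same for derivatives, each of which gains one power. Integrating from the axis gives $\gamma=O(|x|^{-2})$ and $|\omega|=O(|x|^{-1})$. Therefore
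$$g=f_\infty d\tau^2+f_\infty^{-1}(dx^2+x^2d\Omega^2)+O(|x|^{-1}),\qquad |F|=O(|x|^{-2}).\tag{5.3}$$
In particular $g$ is complete, and $F$ and the curvature are square integrable. The reflection $x\to-x$ is an isometry.

We finally derive (1.2). The circle has length $\ell=\beta f_\infty^{1/2}$, whose limit follows from (4.2) and (5.2). Near the spheres $x=\pm1$ the fields converge to (2.8), so the flux $4\pi Q$ of $F$ tends to $4\pi$.

For the mass, $\Delta P=O(x^{-4})$ gives $P=P_\infty+P_1/x+o(1/x)$ as $x\to+\infty$, with $P_1$ constant. Conservation of the flux gives $P_1=-[P_\infty,J]/4\pi$. At this end $v_\pm=\pm e_1+o(1)$ and $\lambda_\pm=\kappa\cos\alpha+o(\kappa)$. Using (3.6),
$$\langle n,P_1n\rangle=2\kappa\cos\alpha\,(1+o(1)).$$
The mass is defined by $f=f_\infty(1-2\mathcal M/d+\dots)$, where $d=xf_\infty^{-1/2}$ is the distance. Hence $\mathcal M=\frac12f_\infty^{1/2}\langle n,P_1n\rangle\to1$. This completes the proof of the result.

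## 6. Non-zero NUT charge.

*Let $k$ be an integer, and choose $\alpha$ so that $|k|\sin^4(\alpha/2)<\cos\alpha$. For small $\kappa$ there is a smooth complete solution of (2.1) with two asymptotically locally flat ends, each a circle bundle of degree $\pm k$ over the exterior of a ball in $R^3$.*

We use the same map $P$ and change only the frame. Take $\epsilon_0$ between $|k|\sin^4(\alpha/2)$ and $\cos\alpha$. The period (5.2) is continuous in $\epsilon$. By (4.3), the equation $\oint d\omega=k\beta$ therefore has a root
$$\epsilon=k\kappa\sin^4(\alpha/2)+o(\kappa),$$
which lies in the allowed range.

The northern and southern values of $\omega_\varphi$ now differ by $k\beta/2\pi$. Thus $d\tau+\omega$ is a connection on a circle bundle of degree $\pm k$. Near each axis, and the bolt on it, choose the trivialization in which $\omega_\varphi$ vanishes on that axis. The regularity and decay arguments of section 5 then apply unchanged, with $d\tau$ in (5.3) replaced by the monopole connection.

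## 7. The role of the negative mass.

As $\kappa\to0$, the middle of the WH approaches the throat (2.8), and the potentials near each bolt approach those of the RN instanton (2.12). Each end has the mass and charge of an extreme magnetic black hole.

The two flat regions exist because of the term $\kappa\cos\alpha$ in (4.1), which is minus the mass of a bolt. This term vanishes at $\alpha=\pi/2$, and there the limiting length in (1.2) diverges. The instanton of [5] therefore lies on the boundary of the family of bolts that support our WHs.

The solutions are exact, but we do not have them in closed form. We have not studied their negative modes, and we make no claim about their weight in a path integral.

## Appendix A.

**The reduction.** Use the orthonormal coframe made of $f^{1/2}(d\tau+\omega)$ and $f^{-1/2}$ times an orthonormal coframe of $h$. The Kaluza–Klein formulae give
$$R_{00}=-\tfrac12f\Delta\ln f+\frac{|\sigma|^2}{2f},\qquad R_{0i}=\tfrac12(*d\sigma)_i,$$
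$$R_{ij}=f\,\mathrm{Ric}(h)_{ij}-\frac{f_if_j-\sigma_i\sigma_j}{2f}-\delta_{ij}R_{00}.$$
The corresponding right sides of (2.1) are
$$|\nabla A|^2-|\nabla B|^2,\qquad -2(\nabla A\times\nabla B)_i,\qquad 2(A_iA_j-B_iB_j)-\delta_{ij}(|\nabla A|^2-|\nabla B|^2).$$
Maxwell's equations read $\nabla\cdot(f^{-1}\nabla\Phi_\pm)=\pm f^{-2}\sigma\cdot\nabla\Phi_\pm$. Together with $d^2\omega=0$, these give the existence of $\chi$ and equations (2.3), (2.4).

From (2.5) we find $\langle v_+,v_-\rangle=f$ and $2\langle v_\mp,dv_\pm\rangle=df\pm\sigma$. The system (2.3) is equivalent to $f\Delta X=(\nabla f\pm\sigma)\cdot\nabla X$ for $X=\Phi_\pm,E_\pm$. This can be written as
$$\Delta v_\pm-2\,\frac{\langle v_\mp,\nabla v_\pm\rangle\cdot\nabla v_\pm}{\langle v_+,v_-\rangle}\ \text{ is parallel to }v_\pm .\tag{A.1}$$
Condition (A.1) is unchanged by rescaling $v_\pm$. It says that $(1-P)(\Delta P)P$ and $P(\Delta P)(1-P)$ vanish, that is, $[P,\Delta P]=0$. The second equation (2.6) and the formulae (2.7) follow by substituting (2.5).

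**The linearization.** Put $v_+=e^{s\Gamma}(e_0+U)$ and $v_-(x)=v_+(-x)$. To first order, the components of $e^{-s\Gamma}\Delta v_+$ are
$$\left(-|\nabla s|^2-2\nabla s\cdot\nabla U_1,\quad \Delta U_1-|\nabla s|^2U_1,\quad \Delta U_2\right),$$
and
$$\langle v_-,\nabla v_+\rangle=-\left(U_1(x)+U_1(-x)\right)\nabla s .$$
Inserting these in (A.1) gives (3.2). Similarly, at $o$,
$$\mathrm{tr}(\partial_xP)^2=2+4\,\partial_xU_1+\text{quadratic terms}.\tag{A.2}$$

**The function $\gamma$.** Let $\partial=\partial/\partial\zeta$. For a metric $e^{2\nu}|d\zeta|^2+\rho^2d\varphi^2$ with $\partial\bar\partial\rho=0$, the non-zero Ricci components are
$$\mathrm{Ric}_{\zeta\zeta}=\frac{2\,\partial\nu\,\partial\rho-\partial^2\rho}{\rho},\qquad \mathrm{Ric}_{\zeta\bar\zeta}=-2\,\partial\bar\partial\nu ,$$
and the complex conjugate of the first. Put $T=\mathrm{tr}(dP_0\,dP_0-dP\,dP)$. The second equation (2.6) is then equivalent to
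$$\partial\gamma=W:=\frac{\rho\,T_{\zeta\zeta}}{2\,\partial\rho},\qquad \bar\partial W=-\tfrac12T_{\zeta\bar\zeta}.\tag{A.3}$$

An axisymmetric harmonic map satisfies
$$\bar\partial\,(\rho\,\mathrm{tr}\,\partial P\,\partial P)=-\partial\rho\;\mathrm{tr}\,\partial P\,\bar\partial P .$$
Since $\partial\rho$ is holomorphic, the second equation (A.3) holds automatically where $\partial\rho\ne0$. Its right side is real, so the form $2\,\mathrm{Re}(W\,d\zeta)$ is closed and defines $\gamma$.

We use the following observation twice. Suppose that $\rho T_{\zeta\zeta}$ and $T_{\zeta\bar\zeta}$ are smooth near a simple zero of $\partial\rho$, and that $\rho T_{\zeta\zeta}$ vanishes there. Then $W$ is bounded, so the second equation (A.3) holds across the zero as an equation of distributions. By ellipticity of $\bar\partial$, $W$ is smooth, and hence so is $\gamma$.

The only zero of $\partial\rho=\cosh\zeta/2i$ in the strip is the ring. There $\partial_\theta P=0$, and (2.10) is the condition $T_{\zeta\zeta}=0$. This proves the statement made in section 2.

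Near a rod we apply (A.3) to $\gamma'$, with $(P_S,h_S)$ as the reference solution and $R+i\Theta$ as the complex coordinate. By (2.4),
$$T=\frac{2\,dR\,da'}{\sinh R}+\tfrac12\,da'^2-\tfrac12e^{-2a'}(qZ')^2+\frac{2e^{-a'}}{q}\,d(qb'_+)\,d(qb'_-).$$
Extend all functions evenly across $R=0$ and $\Theta=0,\pi$. The last three terms are smooth tensors in the $(R,\Theta)$ plane. The first has smooth trace, and becomes smooth when multiplied by $\rho=\kappa\sinh R\sin\Theta$.

The zeros of $\partial\rho$ are the two ends of the rod, where $\rho T$ vanishes because of the factor $\sin\Theta$. Hence $\gamma'$ is smooth in the plane. It is even under the reflections, so it is a smooth function of $R^2$ and $\cos\Theta$. At $R=0$ only the first term of $T$ contributes to $W$, and it gives $\partial_\Theta\gamma'=\partial_\Theta a'$.

## Appendix B.

We prove the existence statement of section 3. The constants $c,C$ are positive and may depend on $\alpha$, but not on $\kappa$. We use the maximum principle and the interior Schauder estimates [20].

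**The equation.** Put
$$D=\frac{x^2+\cos^2\theta}{1+x^2}.$$
This function vanishes only at $o$. On axisymmetric functions, the Laplacian of $h_0$ is $D$ times the flat Laplacian in Weyl coordinates.

Let $\mu^2=\kappa^2(\sinh^2R+\sin^2\Theta)/D$ for $r\le1/2$, and $\mu=r$ for $r\ge1$, interpolated by a fixed cut-off. In this appendix, $\Delta$ and scalar products of gradients are those of $h_0$ multiplied by $\mu^2$. For $r\le1/2$ they coincide with those of $H^2\times S^2$ acting on invariant functions:
$$\Delta=\partial_R^2+\coth R\,\partial_R+\partial_\Theta^2+\cot\Theta\,\partial_\Theta .$$
Each rod is the sphere $R=0$, and its ends are ordinary points of that sphere.

Define $L_j=\Delta+j\,\nabla\ln q\cdot\nabla$ and
$$Z=\nabla\psi+2\psi\nabla\ln q-b_-\nabla b_++b_+\nabla b_- .$$
Where $\tilde s=0$, substituting (3.1) in (2.3) gives
$$\begin{aligned}
L_0a&=e^{-2a}|qZ|^2-2e^{-a}q^{-1}\nabla(qb_+)\cdot\nabla(qb_-),\\
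L_1b_\pm&=\nabla a\cdot(\nabla b_\pm+b_\pm\nabla\ln q)\pm e^{-a}Z\cdot\nabla(qb_\pm),\\
L_2\psi&=2\nabla a\cdot Z+b_-\Delta b_+-b_+\Delta b_- .
\end{aligned}\tag{B.1}$$
We eliminate $\Delta b_\pm$ from the third line by means of the second.

The functions $q$ and $|\nabla q|^2/q=(1-q)^2$ are smooth. So the only singular expressions on the right are
$$\nabla\ln q\cdot\nabla y=\frac{2\,\partial_Ry}{\sinh R},$$
with $y=a$ in the second line and $y=a,b_\pm$ in the third. For $y$ even in $R$, the $C^{k,1/2}$ norm of this expression is bounded by the $C^{k+2,1/2}$ norm of $y$.

Conjugation by $e^{\tilde s\Gamma}$ adds terms to (B.1) which are supported in $r\ge2\kappa$. They are proportional to $\Delta\tilde s$, to $\nabla\tilde s\cdot\nabla(u,\xi)$ and to $|\nabla\tilde s|^2$, with coefficients smooth in $(u,\xi)$. Their lowest orders are fixed by (3.2). Identifying $\xi$ with $V$, and putting $L=\mathrm{diag}(L_0,L_1,L_1,L_2)$, the full equation is
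$$L\xi+|\nabla\tilde s|^2K(V+ue_\alpha)+\mathcal R(\xi)=0 .\tag{B.2}$$
The remainder $\mathcal R$ consists of minus the right sides of (B.1), together with
$$G_0\,\Delta\tilde s+G_1\nabla\tilde s\cdot\nabla(u,\xi)+G_2|\nabla\tilde s|^2 .$$
Here $G_j$ is smooth in $(u,\xi)$ and vanishes to order $j$ at the origin. Equation (B.2) preserves the symmetries imposed in section 3.

**The norms.** Let $|y|_k$ be the $C^{k,1/2}$ norm on the unit ball about a point. We use the metric of $H^2\times S^2$ for $r\le3\kappa$, and $r^{-2}h_0$ for $r\ge2\kappa$. These give uniformly equivalent norms on the overlap. Put $\|y\|_k=\sup r^{1/2}|y|_k$.

We look for $V=V^\circ+c_1s\,e_1+c_2e_2$, with norm
$$\|\xi\|=\|V^\circ\|_2+|c_1|+|c_2| .$$

**The operator $L$.** Near a rod, $L_j$ differs by a smooth drift from the Laplacian of $R^{2+2j}\times S^2$ acting on radial functions. Hölder norms of radial functions are equivalent in all dimensions.

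Consequently $L_j$ is the restriction to invariant functions of a smooth elliptic operator without zeroth-order term. That operator lives on $\{r\ge2\kappa\}\times S^{1+2j}$, capped by two copies of $B^{2+2j}\times S^2$. The maximum principle holds there, and so do Schauder estimates, uniformly in $\kappa$.

We construct a barrier. With $X=\cosh R$,
$$\partial_X\left[(X^2-1)\,\partial_XX^{-1/2}\right]\le-\tfrac14X^{-1/2},$$
and $\nabla\ln q\cdot\nabla r^{-1/2}\le0$. Hence $L_jr^{-1/2}\le-cD\,r^{-1/2}$ everywhere. Also
$$L_j\cos s=-\mu^2(1+x^2)^{-5/2}+O(\kappa r^{-1/2}),$$
and the first term is bounded away from zero near $o$. So for small $\kappa$ the function $w=r^{-1/2}+\cos s$ satisfies
$$r^{-1/2}\le w\le Cr^{-1/2},\qquad L_jw\le-c\,r^{-1/2}.$$

Solve Dirichlet problems on an exhaustion and compare with $w$. This shows that $L$ is an isomorphism from the space with norm $\|\cdot\|_2$ onto the space with norm $\|\cdot\|_0$, and that
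$$\|\xi^\circ\|_2\le C\,\|L\xi^\circ\|_0 .\tag{B.3}$$

**The linear problem.** Define
$$\mathcal L\xi=\left(L\xi+|\nabla\tilde s|^2KV,\ \ \partial_xV_1(o),\ \ V_2(o)\right).$$
We have $|\nabla\tilde s|_1\le C\min(r,1/r)$. Therefore $\mathcal L$ differs by a compact operator from the isomorphism $\xi\mapsto(L\xi^\circ,c_1,c_2)$, and it has index zero. We claim that for small $\kappa$
$$\|\xi\|\le C\,\|\mathcal L\xi\| .\tag{B.4}$$

If not, there is a sequence with $\kappa\to0$, $\|\xi\|=1$ and $\mathcal L\xi\to0$. A subsequence converges in $C^2_{loc}$ on $\{r_0>0\}$, together with its constants $c_1,c_2$. The limit $V$ solves (3.2), is $O(r_0^{-1/2})$ at the two points $r_0=0$, and satisfies $\partial_xV_1(o)=V_2(o)=0$. Singularities of this order are removable in three dimensions.

Expand $V$ in Legendre polynomials. Only even degrees $l$ occur, and
$$\frac{d^2V^{(l)}}{ds^2}=\left(\frac{l(l+1)}{\cos^2s}-K\right)V^{(l)} .$$
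The eigenvalues of $K$ are $0$, $1$ and $4$. For $l\ge2$ the coefficient is therefore positive. Since $V^{(l)}$ vanishes at both ends, it is zero.

For $l=0$, $V_1$ is a combination of $s$ and $\cos2s$, and $V_2$ is a combination of $\cos s$ and $\sin s$. The prescribed form at the ends excludes $\cos2s$ and $\sin s$. The conditions at $o$ exclude $s$ and $\cos s$. Thus $V=0$ and $c_1=c_2=0$.

Along the subsequence, then, $c_1,c_2\to0$ and $V^\circ\to0$ locally. Since $|\nabla\tilde s|^2$ is small both for small and for large $r$, it follows that $\||\nabla\tilde s|^2KV\|_0\to0$. Now (B.3) gives $\|\xi\|\to0$, a contradiction. This proves (B.4), and $\mathcal L$ is invertible with a uniform bound.

**The nonlinear problem.** On $r\ge2\kappa$ we have $|u|_2\le C\kappa/r$. The function $\Delta\tilde s$ is $O(\kappa)$ and is supported in $2\kappa\le r\le3\kappa$. In particular
$$\|\,|\nabla\tilde s|^2uKe_\alpha\|_0\le C\kappa .$$

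On the ball $\|\xi\|\le C_1\kappa$,
$$|\xi|_2\le CC_1\kappa\,(1+r^{-1/2}),\qquad |\nabla\xi|_1\le CC_1\kappa\,r^{-1/2}.$$
Each term on the right of (B.1) is at least quadratic in $\xi$ and contains two gradients, of $\xi$ or of $u$. Near the rods these terms are controlled as explained after (B.1).

It follows that every term of $\mathcal R$ is $O(\kappa^2/r)$ in the local norm $|\cdot|_0$. Since $r\ge\kappa$, this estimate and the corresponding one for differences give
$$\|\mathcal R(\xi)\|_0\le C_2\kappa^{3/2},\qquad \|\mathcal R(\xi)-\mathcal R(\xi')\|_0\le C_2\kappa^{1/2}\|\xi-\xi'\|,\tag{B.5}$$
where $C_2$ depends on $C_1$.

The function $u$ is even in $x$. By (A.2), the ring condition (2.10) therefore reads $\partial_xV_1(o)+\mathcal R_o(\xi)=0$. On the ball, $\mathcal R_o$ is $O(\kappa^2)$ and has Lipschitz constant $O(\kappa)$.

We add the normalization $V_2(o)=0$. The problem becomes
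$$\xi=-\mathcal L^{-1}\left(|\nabla\tilde s|^2uKe_\alpha+\mathcal R(\xi),\ \ \mathcal R_o(\xi),\ \ 0\right).$$
Choose first $C_1$ large and then $\kappa$ small. By (B.4) and (B.5), the right side is a contraction of the ball. Its fixed point solves (B.2) and (2.10), and satisfies (3.3).

The family $\xi/\kappa$ is bounded, so it has convergent subsequences as stated. By (B.5) each limit solves (3.4) away from $r_0=0$. The bound $O(r_0^{-1/2})$ extends the equation across those two points.

**Smoothness.** Away from the rods, smoothness follows from elliptic regularity. Near a rod, suppose that $\xi\in C^{k,1/2}$ with $k\ge2$. The first right side in (B.1) is in $C^{k-1,1/2}$, so $a\in C^{k+1,1/2}$. The second right side is then in $C^{k-1,1/2}$, so $b_\pm\in C^{k+1,1/2}$. The third line gives the same for $\psi$. By induction $\xi$ is smooth.
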